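\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ran}{r_{\mathrm{an}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
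\newcommand{\lbrb}[1]{\left( #1 \right)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A uniform bound for the average rank]{A uniform bound for the average rank of genus $g$ hyperelliptic curves with a Weierstrass point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30, 11G40; Secondary 11L40}

\begin{document}

\begin{abstract}
We consider the hyperelliptic curves of genus $g$ over a number field $K$ with a marked Weierstrass point, ordered by naive height.
Under the Hasse--Weil conjecture and the generalized Riemann hypothesis for these curves, we prove that their average analytic rank is at most $\frac12+\frac{3g}{g+1}$, which is less than $\frac72$ for every $g$ and $K$.
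The previous bound, under the same hypotheses, was $\frac12+\frac32 g(2g+1)[K:\bQ]$.
The main input is an unconditional estimate for character sums over the family, valid for primes up to the $\frac23$-th power of the number of defining polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Under the generalized Riemann hypothesis, cancellation among the Frobenius traces in a family of curves gives an upper bound for its average analytic rank.
For elliptic curves over $\bQ$, Brumer \cite{Bru} obtained the bound $2.3$, Heath-Brown \cite{HB04} obtained $2$, and Baier--Zhao \cite{BZ} obtained $\frac{27}{14}$.
Young \cite{You} obtained $\frac{25}{14}$ by assuming the Riemann hypothesis for further $L$-functions.
Over a number field of degree $D$, Phillips \cite{Phi} proved the bound $\frac{1+9D}{2}$, and Phillips--Sharma \cite{PS} treated higher moments.
For hyperelliptic curves of genus $g$ with a Weierstrass point, Jeong--Park \cite[Theorem 1.2]{JP} recently proved the bound
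\begin{align} \label{eqn: JP}
    \frac12+\frac{3g(2g+1)D}{2}.
\end{align}

In this paper, we remove the growth in both $g$ and $D$.
Let $K$ be a number field of degree $D$, let $g\geq1$, and put $n:=2g+1$.
The set $\cH_{g,1}(K)$ of genus $g$ hyperelliptic curves over $K$ with a marked Weierstrass point consists of the curves
\begin{align*}
    y^2=f_{\bfa}(t):=t^n+a_2t^{n-2}+\cdots+a_n, \qquad \bfa\in K^{2g},
\end{align*}
with discriminant $\Delta(f_{\bfa})\neq0$, taken up to the action $a_i\mapsto\lambda^{2i}a_i$ of $K^\times$.
It is thus a subset of the weighted projective space $\cP(w_g)(K)$, where $w_g=(4,6,\ldots,4g+2)$.
As in \cite{JP}, we let $\cH_{g,1}(K)(X)$ be the set of curves whose weighted height $H_{w_g,K}$ is at most $X$ (cf. section \ref{subsec: proof rank}).
We write $\ran(C)$ for the analytic rank of $C$.

\begin{theorem} \label{mainthm: rank}
Let $K$ be a number field and let $g\geq 1$.
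Suppose that the $L$-function of every $C\in\cH_{g,1}(K)$ satisfies the Hasse--Weil conjecture and the generalized Riemann hypothesis.
Then,
\begin{align*}
    \limsup_{X\to\infty}\frac{1}{\#\cH_{g,1}(K)(X)}\sum_{C\in\cH_{g,1}(K)(X)}\ran(C)
    \leq\frac12+\frac{3g}{g+1}<\frac72.
\end{align*}
\end{theorem}

The hypotheses and the ordering are those of \cite{JP}.
For $g=2$ and $g=3$, we obtain $\frac52$ and $\frac{11}{4}$ over every number field, whereas \eqref{eqn: JP} is $\frac12+15D$ and $\frac12+\frac{63}{2}D$.
For $g=1$, we obtain Heath-Brown's bound $2$ over every number field; over $\bQ$, the bounds of \cite{You, BZ} are better.

The Katz--Sarnak philosophy predicts the average $\frac12$, and we do not reach this value.
Nor do we reach the bound $\frac32$ for the average \emph{algebraic} rank, due to Bhargava--Gross \cite{BG} over $\bQ$ and to Bhargava--Shankar--Wang \cite{BSW} over number fields.
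That bound would apply to analytic ranks under the Birch--Swinnerton-Dyer conjecture.

Theorem \ref{mainthm: rank} rests on our second theorem, which is unconditional.
Let $\bA$ be the adele ring of $K$, and let $\Phi$ be a compactly supported Schwartz--Bruhat function on $\bA^n$.
For $T\geq2$ and $f=t^n+a_1t^{n-1}+\cdots+a_n\in K[t]$, let $\Phi_T(f)$ be the value of $\Phi$ at $(a_1,\ldots,a_n)$ after the archimedean components of each $a_i$ are divided by $T^{i/D}$.
Put
\begin{align*}
    V:=T^{\frac{n(n+1)}{2}},\qquad u_0:=\frac{n(n+1)}{3}.
\end{align*}
Let $S$ be a sufficiently large finite set of places.
For a prime $\fp\notin S$ with residue field $\bF_q$, $q=q_\fp$, and for $x\in\bF_q$, define
\begin{align} \label{eqn: def E}
    E(\fp,x):=\frac1V\sum_f\Phi_T(f)\chi_q(f(x)),
\end{align}
where $\chi_q$ is the quadratic character of $\bF_q$.

\begin{theorem} \label{mainthm: character}
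For every $\eta>0$, there is $c>0$ such that
\begin{align*}
    \sum_{\substack{\fp\notin S\\ q_\fp\leq T^{u_0-\eta}}}\frac{1}{q_\fp}\sum_{x\in\bF_{q_\fp}}|E(\fp,x)|\ll T^{-c}.
\end{align*}
\end{theorem}

In the application, $T=X^2$ and the conductors are $O(T^{n(n-1)})$.
The argument of \cite{JP} reaches the primes of norm up to $T^{4/(3D)}$, while Theorem \ref{mainthm: character} reaches $T^{u_0}=V^{2/3}$.
We keep the coefficient $a_1$ on purpose: it repeats each curve about $T$ times, but it enlarges $V$.

\smallskip

We outline the proof.
By Poisson summation, as in \cite{Bru, HB04}, $E(\fp,x)$ is negligible unless the lattice of polynomials vanishing at $x$ modulo $\fp$ has a short dual vector.
Heuristically, about $P^3/V$ pairs $(\fp,x)$ with $q_\fp\asymp P$ have such a vector by chance, and each contributes about $P^{-3/2}$.
So we expect, but do not prove, that $u_0$ cannot be increased in Theorem \ref{mainthm: character}.
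Our main task is to prove an upper bound which matches this heuristic.

To a short dual vector we attach a pair of coprime polynomials $(G,Q)$, by Sylvester's theory of binary forms (cf. \cite[\S1.3]{IaKa}).
We divide the pairs into classes by local conditions.
For two pairs in one class, $G_1Q_2-G_2Q_1$ is a small polynomial vanishing at $x_1$ modulo $\fp_1$, and this bounds the size of the class.
The argument is modelled on Serre's correspondence between special zero-cycles on a surface and sections of rank two bundles (cf. \cite{GH}); the classes play the role of bundles on $\bP^1_{\cO_K}$.
When $G$ has very small height, counting is not enough, and we use cancellation in the sum over $\fp$.

In section \ref{sec: setup}, we carry out the Poisson summation and construct the pairs.
We count them and prove Theorem \ref{mainthm: character} in section \ref{sec: counting}.
We deduce Theorem \ref{mainthm: rank} in section \ref{sec: AR}.

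\section{Setup and dual vectors} \label{sec: setup}

\subsection{Heights and lattices} \label{subsec: heights}

We fix a small $\eps>0$ and let $T$ be large.
Implied constants may depend on $K,g,\Phi,S,\eta$, and $\eps$.
We write $\xi\lesssim\xi'$ if $\xi\ll T^{C\eps}\xi'$ for some $C$ depending only on $g$ and $K$.

The set $S$ consists of the infinite places and the places above finitely many rational primes.
These include the primes ramified in $K$ and the primes below a large constant depending on $g$.
We also require that the ring $\cO_S$ of $S$-integers is a principal ideal domain, and that $\Phi$ is the product of a function $\Phi_S$ of the components in $S$ and the characteristic functions of $\cO_v^n$ for $v\notin S$.

For later use, we allow $\Phi$ to be multiplied by a \emph{cutoff}.
By this we mean a smooth function $0\leq\omega\leq1$ of the archimedean components, depending on $T$, each of whose derivatives is bounded on the support of $\Phi$ by a power of $\log T$.
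Theorem \ref{mainthm: character} and Lemma \ref{lem: second moment} will be proved in this generality.

We normalize $|\cdot|_v$ to be the modulus of $K_v$, so that the product formula holds.
For a real number $U>0$, put $U_v:=U^{d_v/D}$ if $v\mid\infty$, where $d_v=[K_v:\bR]$, and $U_v:=1$ otherwise.
For quantities attached to a place $v$, we write
\begin{align*}
    \xi\preceq\xi' \qquad\textrm{if}\qquad \xi\ll\xi' \textrm{ when } v\in S, \quad\textrm{and}\quad \xi\leq\xi' \textrm{ when } v\notin S.
\end{align*}
For $U>0$ and $\fp\notin S$, we have the standard estimates
\begin{align} \label{eqn: box}
\begin{split}
    \#\{c\in K: |c|_v\preceq U_v \textrm{ for all } v\}&\ll1+U,\\
    \#\{c\in \fp\cO_S: |c|_v\preceq U_v \textrm{ for all } v\}&\ll1+U/q_\fp.
\end{split}
\end{align}

Let $M_j$ be the space of polynomials in $t$ of degree at most $j$, which we also regard as binary forms of degree $j$ in $(t,z)$.
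For $A=\sum c_it^i$, define
\begin{align*}
    |A|_v:=\max_i|c_i|_v,\qquad \|A\|_v:=\max_i|c_i|_vT_v^i,\qquad H(A):=\prod_v\|A\|_v.
\end{align*}
Both norms are multiplicative at the finite places, and multiplicative up to constants at the infinite places.
By the product formula, $H(A)\geq T^{\deg A}$ for nonzero $A\in K[t]$.
Let $G\in K[t]$ be nonzero, and let $H$ be the power of $2$ with $H/2<H(G)\leq H$.
We call $H$ the \emph{size} of $G$.
Since $\cO_S$ is principal, the $S$-unit theorem allows us to scale $G$ so that
\begin{align*}
    H_v\preceq\|G\|_v\preceq H_v\qquad\textrm{for all } v.
\end{align*}
We then say that $G$ is \emph{normalized}.

A \emph{point of degree} $d\in\{1,2\}$ is a pair $\fm=(\fp,x)$, where $\fp\notin S$ and $x$ generates $\bF_{q^d}$ over $\bF_q$.
We define $E(\fm)$ by \eqref{eqn: def E}, using $\chi_{q^d}$.
We write $A\in\fm$ if the polynomial $A$ is $\fp$-integral and $A(x)=0$.
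Put
\begin{align*}
    \Gamma_\fm:=\{A\in M_{2g}(\cO_K):A\in\fm\},\qquad
    \Lambda_\fm:=\{Z\in M_{2g}(K)^*: Z(\Gamma_\fm)\subset\cO_K\}.
\end{align*}
For a linear form $Z$, let $\|Z\|_v:=\max_i|Z(t^i)|_vT_v^{-i}$.
For $B>0$, define
\begin{align*}
    \Lambda_\fm(B):=\{Z\in\Lambda_\fm:\|Z\|_v\leq B_v^{-1}\textrm{ for } v\mid\infty\},\quad
    R_\fm(B):=\#\Lambda_\fm(B),\quad V(B):=B^nT^{-gn}.
\end{align*}
Note that $V(T^n)=V$.

\begin{lemma} \label{lem: duality}
Let $\fm$ be a point of degree $d$.
\begin{enumerate}
    \item The number of $A\in M_{2g}(K)$ with $A\in\fm$ and $\|A\|_v\preceq B_v$ for all $v$ is $\asymp q^{-d}V(B)R_\fm(B)$.
    \item If $R_\fm(B)>1$ and $B'\leq B$, then $R_\fm(B)\ll(B'/B)^{1/D}R_\fm(B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
A lattice with successive minima $\mu_i$ has $\asymp\prod_i\max(1,\mu_i^{-1})$ points in the unit ball.
This gives (2).
By the theorems of Minkowski and Mahler \cite[Chapter VIII]{Cas}, $\prod_i\mu_i^{-1}$ is comparable to the volume of the ball divided by the covolume, and the minima of the dual lattice for the dual norm are comparable to the $\mu_i^{-1}$.
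For (1), we may clear bounded denominators and count in $\Gamma_\fm$.
This lattice has covolume $\asymp q^d$, the ball has volume $\asymp V(B)$, and $\Lambda_\fm$ has bounded index in the dual of $\Gamma_\fm$ for the trace pairing.
\end{proof}

From now on, we put $B_0:=T^{n-\eps}$.

\begin{lemma} \label{lem: Poisson}
If $\fm$ has degree $d$ and $q^d\leq T^{u_0}$, then
\begin{align*}
    E(\fm)\ll q^{-d/2}(R_\fm(B_0)-1)+T^{-n^2}.
\end{align*}
\end{lemma}
\begin{proof}
Choose a character $\psi$ of $\bA/K$ whose conductor is $\cO_v$ for $v\notin S$.
After rescaling $\psi$ by a fixed $S$-unit, we may assume that $\widehat{\Phi}_S(Z)=0$ unless $Z$ is integral at the finite places of $S$.
Write $f=t^n+A$, and apply Poisson summation to the sum over $A\in M_{2g}(K)$.
The factor at $\fp$ of the term indexed by $Z$ is
\begin{align*}
    \int_{M_{2g}(\cO_\fp)}\chi_{q^d}(x^n+A(x))\,\psi_\fp(Z(A))\,dA.
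\end{align*}
It vanishes unless $Z(\Gamma_\fm)\subset\cO_\fp$.
In that case it is a Gauss sum over $\bF_{q^d}$ divided by $q^d$, so it has absolute value at most $q^{-d/2}$, and it vanishes for $Z=0$.
Hence, for each fixed $m$,
\begin{align*}
    E(\fm)\ll q^{-d/2}\sum_{0\neq Z\in\Lambda_\fm}\min\lbrb{1,\ (\log T)^{O_m(1)}\Big(\max_{v\mid\infty}T_v^n\|Z\|_v\Big)^{-m}}.
\end{align*}
Outside $\Lambda_\fm(B_0)$, the maximum exceeds $T^{\eps/D}$.
Since $Z(t^i)\in\fp^{-1}$ and $q\leq T^{u_0}$, these terms contribute $O(T^{-n^2})$ if $m$ is large.
\end{proof}

\subsection{The pair attached to a short dual vector} \label{subsec: pair}

Until section \ref{sec: AR}, all points have degree one and $q\leq T^{u_0}$.
We say that $\fm$ is \emph{exceptional} if $R_\fm(B_0)>1$.

\begin{definition} \label{def: type}
Let $\fm=(\fp,x)$ be exceptional.
Let $B$ be the largest of the numbers $2^iB_0$ for which $R_\fm(B)>1$, and choose $0\neq Z\in\Lambda_\fm(B)$.
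Let $r$ be the least integer for which there is a nonzero $G\in M_r(K)$ with
\begin{align*}
    Z(G\cdot M_{2g-r})=0.
\end{align*}
Choose such a $G$, normalized and of least size $H$.
Let $P$ be the power of $2$ with $P\leq q<2P$.
We call $(P,B,r,H)$ the \emph{type} of $\fm$, and put $k:=g+1-r$.
\end{definition}

A dimension count gives $1\leq r\leq g+1$.
The norm of $Z(t^i)\in\fp^{-1}$ is at most $T^i/B<1$, so $B\leq qT^{2g}$, and $Z$ is not integral at $\fp$.
Lifting $x$ to $\cO_\fp$, we therefore have
\begin{align} \label{eqn: Z at p}
    Z(A)\equiv cA(x)\pmod{\cO_\fp}\qquad\textrm{for } A\in M_{2g}(\cO_\fp),
\end{align}
where $|c|_\fp=q$.
In particular, $Z$ determines $\fm$, and $G\in\fm$ because $Z(G)=0$.

For coprime binary forms $G\in M_r$ and $Q\in M_{r+2k}$, and for $A\in M_{2g}$, let $Z_{G,Q}(A)$ be the sum of the residues of $A\,(z\,dt-t\,dz)/(GQ)$ at the zeros of $G$ in $\bP^1$.
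This linear form vanishes on the multiples of $G$ and of $Q$.
For a linear change of variables $\gamma$, we have
\begin{align} \label{eqn: equivariance}
    Z_{G\circ\gamma,\,Q\circ\gamma}(A\circ\gamma)=(\det\gamma)^{-1}Z_{G,Q}(A).
\end{align}
Suppose that $G(t)$ is monic of degree $r$, and let $\lambda\in M_{r-1}$ be the inverse of $Q$ modulo $G$.
Then $Z_{G,Q}(A)$ is the coefficient of $t^{r-1}$ in the remainder of $A\lambda$ modulo $G$.
Consequently,
\begin{align} \label{eqn: Hankel}
    \big(Z_{G,Q}(t^{i+j})\big)_{0\leq i,j<r}=\mathsf{C}_G\cdot[\lambda],
\end{align}
where $[\lambda]$ is the matrix of multiplication by $\lambda$ modulo $G$.
Here $\mathsf{C}_G$ is anti-triangular with determinant $\pm1$, and its entries are integer polynomials in the coefficients of $G$.

In Definition \ref{def: type}, we have $Z=Z_{G,Q}$ for some $Q\in M_{r+2k}(K)$.
Indeed, by \eqref{eqn: equivariance} we may assume that $G$ is monic of degree $r$.
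Then $Z$ is a linear form on $K[t]/(G)$, so it is given by the above rule for a unique $\lambda$.
If $\lambda$ and $G$ had a nonconstant common factor $G'$, then $G/G'$ would contradict the minimality of $r$.
So we can take $Q\equiv\lambda^{-1}$ modulo $G$.
We fix such a $Q$, and note that $Z=Z_{G,Q+YG}$ for every $Y\in M_{2k}(K)$.

We now rescale $(G,Q)$ at each place $v$.
Put $(\tau_v,\beta_v,\kappa_v):=(T^{1/D},B^{1/D},H^{1/D})$ if $v\mid\infty$, and $(\tau_v,\beta_v,\kappa_v):=(1,1,1)$ otherwise.
By Lagrange interpolation, there is $j_v\in\{0,\ldots,r\}$ such that $c_v:=G(\tau_v,j_v)$ satisfies $H_v\preceq|c_v|_v\preceq H_v$.
Define
\begin{align*}
    \gamma_v(t,z):=(\tau_vt,\,z+j_vt),\qquad
    \wt G_v:=\frac{1}{c_v}\,G\circ\gamma_v,\qquad
    \wt Q_v:=\frac{\kappa_v^2}{\beta_v\tau_vc_v}\,Q\circ\gamma_v.
\end{align*}
For any form $A$, we have $\|A\|_v\preceq|A\circ\gamma_v|_v\preceq\|A\|_v$.
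Thus $\wt G_v$ is monic of degree $r$, and $|\wt G_v|_v\preceq1$.
Let $\rho_v,\lambda_v\in M_{r-1}(K_v)$ be the remainder and the inverse of $\wt Q_v$ modulo $\wt G_v$, and put
\begin{align*}
    \delta_v:=|\Res(\wt G_v,\wt Q_v)|_v=|\det[\lambda_v]|_v^{-1}.
\end{align*}
In the original coordinates, division with remainder reads
\begin{align} \label{eqn: division}
    Q=y_vG+Q_v,\qquad y_v\in M_{2k}(K_v),\qquad Q_v\circ\gamma_v=\frac{\beta_v\tau_vc_v}{\kappa_v^2}\,\rho_v,
\end{align}
where $\rho_v$ is regarded as an element of $M_{r+2k}$.

\begin{proposition} \label{prop: local data}
Let $\fm=(\fp,x)$ be exceptional of type $(P,B,r,H)$.
\begin{enumerate}
    \item For $v\neq\fp$, we have $|\lambda_v|_v\preceq1$ and $1\preceq\delta_v$.
    \item We have $\prod_{v\neq\fp}\delta_v\asymp\Xi:=PT^{r(n-r)}B^{-r}H^{-2k}$. In particular, $\Xi\gg1$.
    \item If $v\notin S$ and $\delta_v\leq1$, then $Q_v$ is integral. This applies to $v=\fp$, and $Q_\fp\in\fm$.
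\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathsf Z_v$ be the matrix \eqref{eqn: Hankel} for $(\wt G_v,\wt Q_v)$.
By \eqref{eqn: equivariance},
\begin{align*}
    Z_{\wt G_v,\wt Q_v}(A\circ\gamma_v)=\beta_v(c_v/\kappa_v)^2Z(A).
\end{align*}
For $v\neq\fp$, we have $\|Z\|_v\leq B_v^{-1}$, so the entries of $\mathsf Z_v$ are $\preceq1$.
Now (1) follows from \eqref{eqn: Hankel}.

The resultant has degrees $r+2k$ and $r$ in the two forms, and a change of variables $\gamma$ multiplies it by $(\det\gamma)^{r(r+2k)}$.
Since $r+2k-1=n-r$, the product formula for $\Res(G,Q)$ gives
\begin{align} \label{eqn: product delta}
    \prod_v\delta_v\asymp T^{r(n-r)}B^{-r}H^{-2k}\leq T^{-r(r-\eps)}.
\end{align}
By (1), it follows that $\delta_\fp<1$.
On the other hand, \eqref{eqn: Z at p} shows that $\mathsf Z_\fp$ is the sum of an integral matrix and a rank one matrix with entries in $\fp^{-1}\cO_\fp$.
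So all minors of $\mathsf Z_\fp$ have absolute value at most $q$.
Hence $\delta_\fp=q^{-1}$, and (2) follows from \eqref{eqn: product delta}.

By Cramer's rule, $\mathsf Z_v^{-1}$ is integral if $v=\fp$, and also if $v\notin S$ and $\delta_v=1$.
Then $[\rho_v]=\mathsf Z_v^{-1}\mathsf C_{\wt G_v}$ is integral, and so is $Q_v$.
If $r\geq2$, then $Q_\fp\in M_{2g}$ and $Z(Q_\fp)=0$, so $Q_\fp\in\fm$ by \eqref{eqn: Z at p}.
If $r=1$, then $\rho_\fp$ is a constant of absolute value $q^{-1}$, so $Q_\fp\equiv0$ modulo $\fp$.
\end{proof}

\begin{lemma} \label{lem: R bounds}
Let $\fm$ be exceptional of type $(P,B,r,H)$. Then,
\begin{enumerate}
    \item $R_\fm(B)\ll1$ and $R_\fm(B_0)\ll(B/B_0)^n$.
    \item $R_\fm(B_0)\ll(B/B_0)^r\prod_{i=0}^{2g-r}(1+HT^i/B_0)$.
    \item If $k=0$, then $H^2\ll PB^{-g}T^{g^2+g+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the norm $\max_{v\mid\infty}\|\cdot\|_v^{1/d_v}$.
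The set $\Lambda_\fm(B')$ lies in a ball of radius $B'^{-1/D}$, and distinct elements of $\Lambda_\fm$ are at distance at least $(2B)^{-1/D}$.
So for $B'\leq B$, a translate of an $m$-dimensional $K$-subspace contains $O((B/B')^m)$ elements of $\Lambda_\fm(B')$.
Taking $m=n$ gives (1).

For $Z'\in\Lambda_\fm(B_0)$ and $0\leq i\leq2g-r$, we have $|Z'(Gt^i)|_v\preceq(HT^i/B_0)_v$ at every place; at $\fp$, we use $G\in\fm$.
By \eqref{eqn: box}, the product in (2) bounds the number of possibilities for these values.
Fixing them confines $Z'$ to a translate of an $r$-dimensional subspace, which gives (2).

For (3), consider the map
\begin{align*}
    \{A\in M_{g+1}(\cO_K):A\in\fm\}\longrightarrow\cO_K^g,\qquad A\longmapsto(Z(At^i))_{0\leq i<g}.
\end{align*}
It has rank $g$ over $K$, because a linear relation among its coordinates would give $r\leq g-1$.
For the above norm, the source has covolume $\asymp PT^{(g+1)(g+2)/2}$.
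If we scale the $i$-th coordinate of the target by $(B/T^i)^{1/D}$, the map has bounded operator norm, and the target has covolume $\asymp B^gT^{-g(g-1)/2}$.
Hence the kernel is a lattice of rank $2D$ and covolume $\ll PB^{-g}T^{g^2+g+1}$.
By Minkowski's theorem, it contains a nonzero $A$ with $H(A)^2\ll PB^{-g}T^{g^2+g+1}$.
As $G$ has least size, this proves (3).
\end{proof}

By Proposition \ref{prop: local data} (2) and Lemma \ref{lem: R bounds} (3), we have $H\leq T^{O(1)}$.
So there are $O((\log T)^3)$ types.

\section{Countings and character sums} \label{sec: counting}

\subsection{Local counting}

Fix a place $v$ and $1\leq r\leq g+1$.
A \emph{local pair} is a pair $s=(G,\rho)$, where $G\in K_v[t]$ is monic of degree $r$ and $\rho\in M_{r-1}(K_v)$.
We give the space of local pairs the Haar measure of $K_v^{2r}$, with $\vol(\cO_v)=1$ for finite $v$.
Put
\begin{align*}
    \dist(s_1,s_2):=|G_1\rho_2-G_2\rho_1|_v.
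\end{align*}
If $G$ and $\rho$ are coprime, let $\lambda(s)\in M_{r-1}(K_v)$ be the inverse of $\rho$ modulo $G$, and let $\delta(s):=|\det[\rho]|_v$.
Let $\Omega_v(\delta)$ be the set of coprime local pairs with
\begin{align*}
    |G|_v\preceq1,\qquad|\lambda(s)|_v\preceq1,\qquad\delta/2<\delta(s)\leq\delta,
\end{align*}
where the constants are those of section \ref{subsec: pair}.

\begin{lemma} \label{lem: local}
The set $\Omega_v(\delta)$ has a partition such that $\dist(s_1,s_2)\preceq1$ whenever $s_1$ and $s_2$ lie in the same part.
The number of parts is $O(\delta^3)$ if $v\in S$.
It is $O_g(\delta^3/q_v)$ if $v\notin S$ and $\delta>1$ is a power of $q_v$.
\end{lemma}
\begin{proof}
For three local pairs with $|G_i|_v\preceq1$, the identity
\begin{align*}
    G_2(G_1\rho_3-G_3\rho_1)=G_3(G_1\rho_2-G_2\rho_1)+G_1(G_2\rho_3-G_3\rho_2)
\end{align*}
gives
\begin{align} \label{eqn: triangle}
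    \dist(s_1,s_3)\preceq\max(\dist(s_1,s_2),\dist(s_2,s_3)).
\end{align}

Let $s=(G,\rho)$ be a coprime local pair with $|G|_v\preceq1$ and $|\lambda|_v\preceq1$, where $\lambda=\lambda(s)$.
The map $(G',\rho')\mapsto G\rho'-G'\rho$ is an affine bijection from the local pairs onto $M_{2r-1}(K_v)$, with determinant $\pm\det[\rho]$.
Write $A\mapsto s_A=(G_A,\rho_A)$ for its inverse, which multiplies volumes by $\delta(s)^{-1}$.
Let $e_A-1$ be the quotient of $A\lambda$ on division by $G$.
Since $G_A\equiv-A\lambda$ modulo $G$, we have
\begin{align*}
    G_A=e_AG-A\lambda.
\end{align*}
In particular, $|G_A|_v\preceq1$ if $|A|_v\leq1$.
Write $\rho\lambda+G\mu=1$.
Then $G\rho_A\lambda=(A+G_A\rho)\lambda=G(e_A-G_A\mu)$, so
\begin{align} \label{eqn: perturbed inverse}
    \rho_A\lambda\equiv e_A\pmod{G_A}.
\end{align}

If $v\in S$, we call $A$ \emph{admissible} when $|A|_v$ is below a sufficiently small constant.
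If $v\notin S$, we call $A$ admissible when it is integral and $e_A$ is a unit of $\cO_v[t]/(G_A)$.
In the second case, the norm of $e_A$ is an integral polynomial of degree $O_g(1)$ in the coefficients of $A$, with value $1$ at $A=0$.
As $q_v$ is large, the admissible $A$ have volume at least $\frac12$.
Thus, in both cases,
\begin{align*}
    \cB(s):=\{s_A:A\textrm{ is admissible}\}\qquad\textrm{has volume}\qquad\gg\delta(s)^{-1}.
\end{align*}
For admissible $A$, the inverse of $e_A$ modulo $G_A$ has coefficients $\preceq1$, so $|\lambda(s_A)|_v\preceq1$ by \eqref{eqn: perturbed inverse}.
By \eqref{eqn: triangle}, the $\dist$-ball of radius $1$ about either of $s$ and $s_A$ lies in a ball of radius $\preceq1$ about the other.
Comparing their volumes, we obtain $\delta(s)\preceq\delta(s_A)\preceq\delta(s)$.

Hence the sets $\cB(s)$ for $s\in\Omega_v(\delta)$ all lie in a set
\begin{align*}
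    \Omega^*=\{s'=(G',\rho'):|G'|_v\preceq1,\ |\lambda(s')|_v\preceq1,\ \delta\preceq\delta(s')\preceq\delta\}.
\end{align*}
For fixed $G'$, the derivative of $\lambda\mapsto\lambda^{-1}$ is multiplication by $-\lambda^{-2}$, whose determinant has absolute value $\delta(s')^2$.
Using $(G',\lambda(s'))$ as coordinates, we get $\vol(\Omega^*)\ll\delta^2$.
If $v\notin S$ and $\delta>1$, these coordinates also satisfy the nontrivial congruence $\det[\lambda(s')]\equiv0$ modulo the maximal ideal, so $\vol(\Omega^*)\ll_g\delta^2/q_v$.

Choose a maximal family of $s_i\in\Omega_v(\delta)$ for which the $\cB(s_i)$ are disjoint.
The volume estimates bound its size as claimed.
For each $s\in\Omega_v(\delta)$, the set $\cB(s)$ meets some $\cB(s_i)$, and we put $s$ in the $i$-th part for one such $i$.
By \eqref{eqn: triangle}, this partition has the required property.
\end{proof}

\subsection{Global counting}

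We write
\begin{align*}
    P=T^u,\qquad B=T^{n+l},\qquad H=T^h,\qquad W(r,h):=r(r+1)+(n-1-2r)h.
\end{align*}
Thus $l\geq-\eps$ and $\Xi=T^{u-r^2-rl-2kh}$.

\begin{proposition} \label{prop: count}
The number of exceptional points of type $(P,B,r,H)$ is $\lesssim T^{2u-rl-W(r,h)}$.
\end{proposition}
\begin{proof}
We first divide the points into classes.
The \emph{class} of $\fm$ records the set $S':=\{v\notin S:\delta_v>1\}$ and the following data for each $v\in S\cup S'$: the integer $j_v$; the number $\delta_v$, rounded up to a power of $2$ if $v\in S$; and the part containing $(\wt G_v,\rho_v)$ in the corresponding partition of Lemma \ref{lem: local}.
This makes sense by Proposition \ref{prop: local data} (1), since $\fp\notin S'$.
By Proposition \ref{prop: local data} (2), there are $(\log T)^{O(1)}$ choices for the rounded $\delta_v$ with $v\in S$, and the $\delta_v$ with $v\in S'$ correspond to an ideal $\fb$ of norm $\ll\Xi$.
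So the number of classes is
\begin{align} \label{eqn: classes}
    \lesssim\Xi^3\sum_{N\fb\ll\Xi}\ \prod_{v\mid\fb}\frac{O_g(1)}{q_v}
    \ll\Xi^{3+\eps}\prod_{v\notin S}\lbrb{1+\frac{O_g(1)}{q_v(q_v^\eps-1)}}\lesssim\Xi^3.
\end{align}
If $\fm_1$ and $\fm_2$ are in the same class, then
\begin{align} \label{eqn: same class}
    \|G_1Q_{2,v}-G_2Q_{1,v}\|_v\preceq(BT)_v\qquad\textrm{for all } v.
\end{align}
For $v\in S\cup S'$, this follows from \eqref{eqn: division} and Lemma \ref{lem: local}, since the two points have the same $\gamma_v$.
At the other places, it follows from Proposition \ref{prop: local data} (3).

Next, we bound the number $N$ of points in one class.
Each point has an adele $y(\fm):=(y_v)_v\in M_{2k}(\bA)$.
Give $M_{2k}(\bA)/M_{2k}(K)$ volume one, and put
\begin{align*}
    \cU:=\{y\in M_{2k}(\bA):\|y\|_v\leq(BT/H^2)_v\textrm{ for all }v\},\qquad
    \vol(\cU)\asymp(BT^{1-k}/H^2)^{2k+1}.
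\end{align*}
By averaging over $y_0\in M_{2k}(\bA)/M_{2k}(K)$, we find $y_0$ for which at least $N\vol(\cU)$ pairs $(\fm,Y)$, with $\fm$ in the class and $Y\in M_{2k}(K)$, satisfy $y(\fm)+Y\in y_0+\cU$.
To each of them we attach $(G,Q')$, where $Q':=Q+YG$.
Note that $(G,Q')$ determines $Z$, hence $\fm$, and hence $Y$.

Fix one such pair $(\fm_1,Y_1)$, and let $(\fm_2,Y_2)$ vary.
At every place $v$,
\begin{align*}
    A:=G_1Q_2'-G_2Q_1'=G_1Q_{2,v}-G_2Q_{1,v}+(y_{2,v}+Y_2-y_{1,v}-Y_1)G_1G_2.
\end{align*}
By \eqref{eqn: same class}, we have $\|A\|_v\preceq(BT)_v$ for all $v$.
At $v=\fp_1$, all factors on the right are integral, and $G_1,Q_{1,v}\in\fm_1$.
Hence $A\in\fm_1$.
Since the forms $G_1$ and $Q_1'$ are coprime, two choices of $(G_2,Q_2')$ with the same $A$ differ by $c\,(G_1,Q_1')$ for some $c\in K$.
The first components show that $|c|_v\preceq1$ for all $v$.
So each $A\in M_{n+1}(K)$ arises $O(1)$ times.

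To count the possible $A$, choose $b\in\{0,1\}$ with $b\neq x_1$ modulo $\fp_1$, and write
\begin{align*}
    A=c't^{n+1}+(t-b)A'+c'',\qquad A'\in M_{2g}(K).
\end{align*}
Then $|c'|_v\preceq(BT^{-n})_v$, $|c''|_v\preceq(BT)_v$, and $\|A'\|_v\preceq B_v$.
There are $\lesssim B^2T^{1-n}$ choices of $(c',c'')$.
For fixed $(c',c'')$, the difference of two choices of $A'$ lies in $\fm_1$.
By Lemma \ref{lem: duality} (1) and Lemma \ref{lem: R bounds} (1), there are $O(V(B)/P)$ choices of $A'$.
Therefore,
\begin{align*}
    N\vol(\cU)\lesssim B^2T^{1-n}V(B)/P=T^{(n+2)l+\frac{(n+1)(n+2)}{2}-u}.
\end{align*}
Together with \eqref{eqn: classes}, this gives a bound whose exponent is
\begin{align*}
    3(u-r^2-rl-2kh)+(2k+1)(2h+k-1-n-l)+(n+2)l+\tfrac{(n+1)(n+2)}{2}-u.
\end{align*}
Since $n+1=2r+2k$, this equals $2u-rl-W(r,h)$.
\end{proof}

\subsection{Polynomials of small height}

Put $F(h):=h(n-h)-\frac14$ and $\xi^+:=\max(\xi,0)$.
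We will use the inequality
\begin{align} \label{eqn: W F}
    W(r,h)-\sum_{i=r+1}^n(h-i)^+\geq F(h).
\end{align}
To see it, put $e=h-r$.
Then $W(r,h)=h(n-h)+e^2-e$, while the sum is $0$ if $e\leq1$ and at most $e^2-e$ otherwise.

We also need the extension to number fields of Heath-Brown's quadratic large sieve \cite{HB95}.
For a nonzero element $\alpha$ of a number field, let $\chi_\alpha$ be the primitive character on ideals attached to adjoining $\sqrt{\alpha}$.

\begin{theorem} \label{thm: GL}
For the squarefree ideals $\fb$ of $\cO_K$ prime to $S$, one can choose $m_\fb\in K^\times$, with $m_\fb\cO_S$ equal to $\fb\cO_S$ up to a square, so that for all $P,N\geq1$ and all $\xi_\fb\in\bC$,
\begin{align*}
    \sum_{\fp\notin S,\ q_\fp\leq P}\Big|\sum_{N\fb\leq N}\xi_\fb\chi_{m_\fb}(\fp)\Big|^2\ll(PN)^\eps(P+N)\sum_\fb|\xi_\fb|^2.
\end{align*}
\end{theorem}
\begin{proof}
Apply Goldmakher--Louvel \cite[Theorem 1.1]{GL} to the Fisher--Friedberg family of \cite[\S2]{GL}, and restrict the outer sum to primes.
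\end{proof}

\begin{proposition} \label{prop: small height}
Let $G$ be a normalized irreducible polynomial of degree $1\leq j\leq g$ and size $H=T^h\leq T^n$.
Put $\nu:=(j+1)(h-\frac j2)$ and $J:=T^{\nu+F(h)}$.
Then, for $1\leq P\leq T^{u_0}$,
\begin{align*}
    \sum_{\fm\ni G,\ q<2P}|E(\fm)|^2\lesssim
    \begin{cases}
        (P+H^n)H^nJ^{-2}, & \textrm{if } j=1,\\
        PH^nJ^{-2}+H^nT^{(j-1)(h-\frac j2)}, & \textrm{if } j\geq2.
    \end{cases}
\end{align*}
\end{proposition}
\begin{proof}
Let $\theta$ be a root of $G$, and let $K':=K(\theta)$.
All constants below are independent of $K'$.
Let $\cF$ be the set of $f$ with $\Phi_T(f)\neq0$ and $f(\theta)\neq0$.
Then $\#\cF\ll V$, and only these $f$ contribute to $E(\fm)$ when $G\in\fm$.

Two elements of $\cF$ with the same value at $\theta$ differ by $GY$, where $Y\in M_{2g-j}(K)$ and $\|Y\|_v\preceq(T^n/H)_v$.
By \eqref{eqn: box}, each value is taken $\ll\prod_{i=j+1}^n(1+T^{i-h})$ times.
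This is $O(V/J)$ by \eqref{eqn: W F}, because
\begin{align*}
    \frac{n(n+1)}{2}-\sum_{i=j+1}^n(i-h)^+=\nu+W(j,h)-\sum_{i=j+1}^n(h-i)^+.
\end{align*}
Also, $J\leq H^n$, since $h\geq j$ gives $\nu+W(j,h)=\frac{j(j+1)}{2}+(n-j)h\leq nh$.

For a place $w$ of $K'$, put $\Theta_w:=\max(|\theta|_w,|T^{1/D}|_w)$ if $w\mid\infty$, and $\Theta_w:=\max(|\theta|_w,1)$ otherwise.
Factoring $G$ gives $\prod_w\Theta_w\asymp H$.
For $f\in\cF$ and $\alpha=f(\theta)$, we have $|\alpha|_w\ll\Theta_w^n$, with constant $1$ outside $S$.
Let $\fa$ be the $n$-th power of the denominator ideal of $\theta$, multiplied by a suitable fixed integer which is an $S$-unit.
Then $\alpha\fa$ is an integral ideal of norm $O(H^n)$.
Each ideal arises from at most $(\log T)^{O(1)}$ values $\alpha$, because $\log|\alpha|_w=O(\log T)$ for all $w$, and a field of bounded degree has $O(1)$ units of bounded height.
If $\alpha_1\alpha_2$ is a square, then $(\alpha_1\fa)(\alpha_2\fa)$ is the square of an ideal of norm $O(H^n)$.
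By the divisor bound, we conclude that
\begin{align} \label{eqn: squares}
    \#\{(f_1,f_2)\in\cF^2:f_1(\theta)f_2(\theta)\textrm{ is a square in }K'\}\lesssim V^2H^nJ^{-2}.
\end{align}

Only $O(\log T)$ primes $\fp\notin S$ divide the leading coefficient or the discriminant of $G$.
The points $\fm\ni G$ above the other primes correspond to distinct primes $\fP$ of $K'$ of norm $q$.
For these, $\chi_q(f(x))=\chi_{f(\theta)}(\fP)$ unless $\fP$ divides $f(\theta)\fa$, which happens for $O(\log T)$ primes $\fP$ for each $f$.
Hence, the sum in the statement is
\begin{align} \label{eqn: sum over P}
    \ll\log T+\sum_{\fP}\Big|\frac1V\sum_{f\in\cF}\Phi_T(f)\chi_{f(\theta)}(\fP)\Big|^2,
\end{align}
where $\fP$ runs over these primes of norm less than $2P$.
The term $\log T$ is acceptable in both cases.

Suppose that $j=1$, and let $a$ be the leading coefficient of $G$.
Up to a square, $a^nf(\theta)$ equals $\zeta m_\fb$, where $N\fb\ll H^n$ and $\zeta$ lies in a fixed set of representatives of the finite group $\cO_S^\times/\cO_S^{\times2}$.
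For the primes in \eqref{eqn: sum over P}, we have $\chi_{f(\theta)}(\fp)=\chi_{a\zeta}(\fp)\chi_{m_\fb}(\fp)$.
Split the inner sum according to $\zeta$, and apply Theorem \ref{thm: GL}.
By \eqref{eqn: squares}, the coefficients satisfy $\sum_\fb|\xi_\fb|^2\lesssim H^nJ^{-2}$.
This proves the first case.

Suppose that $j\geq2$.
By positivity, we extend the sum in \eqref{eqn: sum over P} to all ideals $\fc$ of $K'$, with the weight $e^{-N\fc/P}$.
After expanding the square, it suffices to bound
\begin{align*}
    \frac{1}{V^2}\sum_{f_1,f_2\in\cF}\Big|\sum_\fc\chi_{\alpha_1}(\fc)\chi_{\alpha_2}(\fc)e^{-N\fc/P}\Big|,\qquad\alpha_i=f_i(\theta).
\end{align*}
By \eqref{eqn: squares}, the terms where $\alpha_1\alpha_2$ is a square contribute $\lesssim PH^nJ^{-2}$.
In the other terms, $\chi_{\alpha_1\alpha_2}$ is nontrivial, and its conductor has norm $O(H^{2n})$.
The discriminant of $K'$ satisfies
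\begin{align*}
    |D_{K'}|\ll\prod_{v\in S}|\Delta(G)|_v\ll H^{2j-2}T^{-j(j-1)}.
\end{align*}
We express the inner sum by Mellin inversion, and move the contour to $\mathrm{Re}(s)=\eps$.
On this line, the convexity bound \cite{Rad} gives $L(s,\chi_{\alpha_1\alpha_2})\lesssim|D_{K'}|^{1/2}H^n(1+|s|)^{O(1)}$.
The missing Euler factors lie at the primes dividing an ideal of norm $T^{O(1)}$, so their product is $\lesssim1$.
Therefore the inner sum is $\lesssim H^nT^{(j-1)(h-\frac j2)}$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm: character}}

We may assume that $\eta\leq\frac1{16}$.
By Lemma \ref{lem: Poisson}, the points which are not exceptional make a negligible contribution, as does the term $T^{-n^2}$ for the exceptional ones.
Fix a type $(P,B,r,H)$ with $u\leq u_0-\eta$, and let $\Sigma$ be its contribution.
It suffices to prove that $\Sigma\lesssim T^{-\eta/4}$, and then to take $\eps$ small.
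By Lemma \ref{lem: Poisson} and Proposition \ref{prop: count}, up to the negligible term,
\begin{align} \label{eqn: Sigma}
    \Sigma\lesssim T^{\frac u2-rl-W(r,h)}\max_\fm R_\fm(B_0).
\end{align}

\emph{Case 1: $k=0$.}
Here $W(r,h)=(g+1)(g+2)-2h$.
By Lemma \ref{lem: R bounds} (1) and (3), we have $R_\fm(B_0)\lesssim T^{nl}$ and $2h\leq u-gl-g^2+1+o(1)$.
Hence
\begin{align*}
    \Sigma\lesssim T^{\frac{3u}{2}-\frac{n(n+1)}{2}}\leq T^{-\frac{3\eta}{2}}.
\end{align*}

\emph{Case 2: $k\geq1$ and $h\geq\frac n3+\frac r2$.}
By Lemma \ref{lem: R bounds} (1), we have $\Sigma\lesssim T^\sigma$, where $\sigma=\frac u2+(n-r)l-W(r,h)$.
Since $\Xi\gg1$, we have $rl\leq u-r^2-(n+1-2r)h+o(1)$.
As $n>2r$, this gives
\begin{align*}
    r\sigma\leq\lbrb{n-\frac r2}u-(n+1)\lbrb{r^2+(n-2r)h}+o(1)\leq\lbrb{n-\frac r2}(u-u_0)+o(1).
\end{align*}
Hence $\Sigma\lesssim T^{-\eta}$.

\emph{Case 3: $k\geq1$ and $h<\frac n3+\frac r2$.}
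By Lemma \ref{lem: R bounds} (2), we have $R_\fm(B_0)\lesssim T^{rl+\sum_{i=r+1}^n(h-i)^+}$.
If $n=3$, then $r=1$, $h<2$, and $W(r,h)=2$, so $\Sigma\lesssim T^{\frac u2-2}\leq T^{-\eta/2}$.
If $n\geq5$, then \eqref{eqn: W F} and \eqref{eqn: Sigma} give $\Sigma\lesssim T^{\frac u2-F(h)}$.
So we may assume that
\begin{align*}
    n\geq5,\qquad 2F(h)<u+\frac\eta2.
\end{align*}
For $n\geq5$, we have $2F\geq u_0$ on the interval $[\frac{n+1}{4},\frac{3n-1}{4}]$.
Since $h<\frac n3+\frac g2\leq\frac{3n-1}{4}$, it follows that $h<\frac{n+1}{4}$.

Each point of this type contains a normalized irreducible factor of its polynomial $G$, of size $O(H)$.
There are $O(\log T)$ choices for the degree $j$ and the size $T^{h'}$ of this factor, and we fix them.
Since $F$ is increasing on $[0,\frac n2]$ and $h'\leq h+o(1)$, we have
\begin{align} \label{eqn: small range}
    2F(h')<u+\eta\leq u_0,\qquad\textrm{and hence}\qquad 1\leq j\leq h'<\frac{n+1}{4}.
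\end{align}
By \eqref{eqn: box}, there are $O(T^\nu)$ such factors, where $\nu=(j+1)(h'-\frac j2)$.
Each of them lies in $O(P)$ points with $q<2P$.
By concavity, on the range \eqref{eqn: small range} we have
\begin{align*}
    2F(h')-nh'=h'(n-2h')-\frac12\geq\frac52.
\end{align*}
In particular, $T^{nh'}\leq P$.
By the Cauchy--Schwarz inequality and Proposition \ref{prop: small height}, the square of the contribution of these points is
\begin{align*}
    \lesssim T^{nh'-2F(h')}+T^{(3j+1)(h'-\frac j2)+nh'-u},
\end{align*}
where the second term is absent if $j=1$.
The first term is at most $T^{-5/2}$.

If $j\geq2$, then \eqref{eqn: small range} forces $h'\geq2$ and $n\geq9$.
For $n\geq9$, we have $2F(\frac{3n+1}{12})\geq u_0$, so $h'<\frac{3n+1}{12}$.
Thus $n-\frac12-\frac72h'\geq\frac{3n-19}{24}\geq\frac13$.
Using $(3j+1)(h'-\frac j2)\leq\frac1{24}(6h'+1)^2$ and \eqref{eqn: small range}, we see that the second exponent is at most
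\begin{align*}
    \frac{13}{24}+\eta-h'\lbrb{n-\frac12-\frac72h'}\leq\frac{13}{24}+\frac1{16}-\frac23=-\frac1{16}.
\end{align*}
Therefore $\Sigma\lesssim T^{-1/32}$, which completes the proof. \qed

\section{Average rank} \label{sec: AR}

\subsection{Second moment}

The explicit formula also involves the squares of primes.
For these, any saving over the Weil bound is enough, and we can treat each prime separately.

\begin{lemma} \label{lem: second moment}
If $\fp\notin S$ and $q=q_\fp\leq T^{u_0/2}$, then
\begin{align*}
    \sum_{x\in\bF_{q^2}\setminus\bF_q}|E(\fp,x)|\ll qT^{-\frac1{4D}}.
\end{align*}
\end{lemma}
\begin{proof}
Put $B_1:=T^{n-\frac12}$, and take $\eps\leq\frac14$.
By Lemma \ref{lem: Poisson} and Lemma \ref{lem: duality} (2), it suffices to show that $\sum_xR_{(\fp,x)}(B_1)\ll q^2$.
A polynomial in $M_{2g}(\cO_S)$ has at most $2g$ roots in $\bF_{q^2}$, unless it vanishes modulo $\fp$.
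By Lemma \ref{lem: duality} (1) and \eqref{eqn: box},
\begin{align*}
    \sum_xR_{(\fp,x)}(B_1)\ll q^2\lbrb{1+q^2\prod_{i=1}^n\lbrb{q^{-1}+T^{\frac12-i}}}.
\end{align*}
Since $T\geq q^{2/u_0}$, the product is $O(q^{-m})$, where $m=\sum_{i=1}^n\min(1,\frac{2i-1}{u_0})$.
We have $m=2$ if $n=3$, and $m=\frac{3n}{n+1}>2$ if $n\geq5$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm: rank}} \label{subsec: proof rank}

From now on, we assume the hypotheses of Theorem \ref{mainthm: rank}.
For $\bfa=(a_2,\ldots,a_n)\neq0$ and $v\mid\infty$, put
\begin{align*}
    \fI(\bfa):=\prod_\fp\fp^{\min_i\lfloor\ord_\fp(a_i)/2i\rfloor},\qquad
    \langle\bfa\rangle_v:=\max_i|a_i|_v^{\frac1{2i}},\qquad
    H_{w_g,K}(\bfa):=\frac{\prod_{v\mid\infty}\langle\bfa\rangle_v}{N\fI(\bfa)}.
\end{align*}
By \cite[Lemma 4.5]{JP}, the conductor of $C\in\cH_{g,1}(K)$ has norm $O(H_{w_g,K}(C)^{4g(2g+1)})$.
Suppose that $H_{w_g,K}(C)\ll T^{1/2}$, so that this norm is $O(T^{n(n-1)})$.
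Let $a_{\fp^d}(C)$ be the $d$-th power sum of the Frobenius eigenvalues in the Euler factor at $\fp$, so that $|a_{\fp^d}(C)|\leq2gq_\fp^{d/2}$.
Let $\phi\geq0$ be an even Schwartz function with $\widehat\phi$ compactly supported.
In the explicit formula \cite[Theorem 5.12]{IK}, the gamma factors and the terms with $d\geq3$ contribute $O(1/\log T)$.
Discarding the non-central zeros, we obtain
\begin{align} \label{eqn: explicit}
    \phi(0)\ran(C)\leq n(n-1)\widehat\phi(0)
    -\frac{2}{\log T}\sum_{d=1}^2\sum_\fp\frac{a_{\fp^d}(C)\log q_\fp}{q_\fp^d}\,\widehat\phi\lbrb{\frac{d\log q_\fp}{\log T}}+O\lbrb{\frac1{\log T}}.
\end{align}
The explicit formula with an unscaled test function also gives $\ran(C)\ll\log T$.

For a separable monic $f$ of degree $n$, let $C_f$ be the curve $y^2=f(t)$.
We give $\bA/K$ volume one.

\begin{proposition} \label{prop: weighted}
If $\Phi\geq0$ is a compactly supported Schwartz--Bruhat function on $\bA^n$, then
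\begin{align*}
    \limsup_{T\to\infty}\frac1V\sum_{\Delta(f)\neq0}\Phi_T(f)\ran(C_f)\leq\lbrb{\frac12+\frac{3g}{g+1}}\int_{\bA^n}\Phi.
\end{align*}
\end{proposition}
\begin{proof}
The curves in the sum have height $O(T^{1/2})$.
We first use a cutoff to remove the inseparable polynomials from the sums \eqref{eqn: def E}.
Fix an infinite place $v_0$ and a smooth function $\omega_0:\bC\to[0,1]$, which vanishes near $0$ and equals $1$ outside the unit disc.
Let $\omega:=\omega_0((\log T)^{2(n-1)}\Delta)$, where the discriminant is evaluated at the component $v_0$, and put $\Psi:=\omega\Phi$.
As a polynomial in $a_n$, the discriminant has degree $n-1$ and leading coefficient $\pm n^n$.
So for given $a_1,\ldots,a_{n-1}$, we have $\omega=1$ unless the rescaled $a_n$ lies within $O((\log T)^{-2})$ of one of $n-1$ points at $v_0$.
Hence $\Psi_T(f)\neq\Phi_T(f)$ for only $O(V(\log T)^{-2})$ polynomials.
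Since $\ran(C_f)\ll\log T$, we may replace $\Phi$ by $\Psi$ in the sum.
Every $f$ with $\Psi_T(f)\neq0$ is separable.

Suppose that $\widehat\phi$ has compact support in $(-u_0,u_0)$ and that $\phi(0)>0$.
If $\fp\notin S$ does not divide $\Delta(f)$, then
\begin{align} \label{eqn: trace}
    a_{\fp^d}(C_f)=-\sum_{x\in\bF_{q^d}}\chi_{q^d}(f(x)).
\end{align}
If $\fp\notin S$ divides $\Delta(f)$, both sides are $O(q^{d/2})$ by the Weil bound, since $f$ is monic of odd degree.
These primes satisfy $\sum\log q_\fp\ll\log T$, and hence $\sum q_\fp^{-1/2}\log q_\fp=o(\log T)$.
So at the cost of $o(1)$, we may omit the primes in $S$ from \eqref{eqn: explicit} and use \eqref{eqn: trace} at all other primes.

Now multiply \eqref{eqn: explicit} by $\Psi_T(f)/V$ and sum over $f$.
The terms with $d=1$ contribute $o(1)$ by Theorem \ref{mainthm: character}.
The terms with $d=2$ and $x\notin\bF_q$ contribute $o(1)$ by Lemma \ref{lem: second moment}.
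Finally, $\sum_{x\in\bF_q}\chi_{q^2}(f(x))=q+O(1)$, and the prime ideal theorem gives
\begin{align*}
    \frac{2}{\log T}\sum_\fp\frac{\log q_\fp}{q_\fp}\,\widehat\phi\lbrb{\frac{2\log q_\fp}{\log T}}=\frac{\phi(0)}{2}+o(1).
\end{align*}
Since $V^{-1}\sum_f\Psi_T(f)\to\int\Phi$, the limsup is at most
\begin{align*}
    \lbrb{\frac12+n(n-1)\frac{\widehat\phi(0)}{\phi(0)}}\int_{\bA^n}\Phi.
\end{align*}
Take $\widehat\phi=\varphi*\varphi$, where $\varphi$ is smooth, even, and real, has compact support in $(-\frac{u_0}2,\frac{u_0}2)$, and approximates the characteristic function of this interval.
Then $\widehat\phi(0)/\phi(0)=\int\varphi^2/(\int\varphi)^2$ tends to $1/u_0$.
Since $n(n-1)/u_0=\frac{3g}{g+1}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm: rank}]
Put $T=X^2$.
For $\bfa\in\bA^{2g}$, let $\bfa^{(T)}$ be obtained by dividing the archimedean components of $a_i$ by $T^{i/D}$.
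We use the weighted form of Schanuel's fundamental domain (cf. \cite{Sch, BN}).
Let $\fc$ run over representatives of the ideal classes of $K$, and let $\Pi$ be a fundamental parallelepiped of the logarithmic unit lattice.
Let $\cR\subset\bA^{2g}$ be the set of $\bfa$ such that, for one of the representatives $\fc$,
\begin{align*}
    \fI(\bfa)=\fc,\qquad 0<\prod_{v\mid\infty}\langle\bfa\rangle_v\leq N\fc,\qquad
    (\log\langle\bfa\rangle_v)_{v\mid\infty}\in\Pi+\bR\cdot(d_v)_{v\mid\infty}.
\end{align*}
For each $\fc$, this is the product of a bounded Jordan measurable set and a compact set of finite adeles.
So $\cR$ has compact closure $\overline{\cR}$, and $\vol(\overline\cR)=\vol(\cR)>0$.
Moreover,
\begin{align*}
    \#\{\bfa\in K^{2g}:\bfa^{(T)}\in\cR\}\sim\vol(\cR)\,V/T.
\end{align*}
Indeed, this is a lattice point count if the condition $\fp\fc\nmid\fI(\bfa)$ is imposed at finitely many primes only, and each further prime $\fp$ removes $O(q_\fp^{-10}V/T)$ nonzero vectors.

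Let $2m$ be the number of roots of unity in $K$.
Each curve in $\cH_{g,1}(K)(X)$ has between $1$ and $m$ representatives $\bfa$ with $\bfa^{(T)}\in\cR$, and exactly $m$ if $a_2a_3\neq0$.
Conversely, every such $\bfa$ has height at most $X$.
Only $O(V/T^3)$ of these vectors satisfy $a_2a_3\Delta(f_\bfa)=0$.
Since $\ran(C)\ll\log T$, it follows that
\begin{align} \label{eqn: unfolding}
    \#\cH_{g,1}(K)(X)\sim\frac{\vol(\cR)V}{mT},\qquad
    \sum_{C\in\cH_{g,1}(K)(X)}\ran(C)=\frac1m\sum_{\substack{\bfa^{(T)}\in\cR\\ \Delta(f_\bfa)\neq0}}\ran(C_{f_\bfa})+o\lbrb{\frac VT}.
\end{align}

Let $\eps'>0$.
By outer regularity, there is a compactly supported Schwartz--Bruhat function $\Phi'\geq0$ on $\bA^{2g}$ with $\Phi'\geq1$ on $\overline\cR$ and $\int\Phi'\leq(1+\eps')\vol(\cR)$.
Choose also a compactly supported Schwartz--Bruhat function $\Phi''\geq0$ on $\bA$ with $\int\Phi''=1$.
The map $(\bfa,b)\mapsto f_\bfa(t+b)$ is a polynomial isomorphism onto the space of monic polynomials of degree $n$.
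It preserves the adelic measure, and it commutes with the rescaling if $b$ has weight one.
So we may define $\Phi(f_\bfa(t+b)):=\Phi'(\bfa)\Phi''(b)$.
The translation by $b$ does not change the curve, and the sum of the rescaled $\Phi''$ over $b\in K$ is $(1+o(1))T$.
Hence, Proposition \ref{prop: weighted} gives
\begin{align*}
    \limsup_{T\to\infty}\frac TV\sum_{\substack{\bfa^{(T)}\in\cR\\ \Delta(f_\bfa)\neq0}}\ran(C_{f_\bfa})
    \leq\lbrb{\frac12+\frac{3g}{g+1}}(1+\eps')\vol(\cR).
\end{align*}
Combining this with \eqref{eqn: unfolding} and letting $\eps'\to0$, we obtain the theorem.
\end{proof}

\end{document}
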